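\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\arabic*.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\UH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
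\DeclareMathOperator{\ord}{ord}

\title[The height of modular polynomials for genus 0 covers]{The height of modular polynomials for genus 0 covers of $X(1)$: second-order term and minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ehrlich and Kieffer bounded the height of an $\ell$-modular polynomial on a genus 0 cover of $X(1)$ of degree $d$ by $\frac6d\ell\log\ell+O(\ell\sqrt{\log\ell})$. We show that this height equals $\frac6d\ell\log\ell+C\ell+O(\ell^{39/64}\log\ell)$, where $C$ depends only on the invariant and on congruence conditions. We also answer their question about covers of large degree: unless $\ell\in\{2,3,5,7,13\}$, the cover must be a congruence modular curve, so that $d\leq72$. Finally, we minimize the height over all covers and all coordinates. The minimum is $\frac1{12}\ell\log\ell+0.08522\ldots\ell+O(\ell^{39/64}\log\ell)$, and to this accuracy it is reached by $2^{-1/4}\f$, where $\f$ is the Weber function.
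\end{abstract}

\maketitle

\section{Introduction}

Let $\ell$ be a prime. The classical modular polynomial $\Phi_\ell\in\Z[x,y]$ cuts out the pairs of $j$-invariants of $\ell$-isogenous elliptic curves. Its coefficients are large: Cohen \cite{Coh84} showed that its height is $6\ell\log\ell+O(\ell)$, and explicit versions of this estimate appear in \cite{BS10,BGP25}.

In computations, one therefore replaces $j$ by another invariant. The usual choice is the Weber function $\f$, for which $j=(\f^{24}-16)^3/\f^{24}$. Br\"oker, Lauter and Sutherland \cite[\S7]{BLS12} use the heuristic bound $\frac1{12}\ell\log\ell+\frac15\ell$ for the height of its modular polynomial $\Phi_\ell^\f$. Zhang \cite{Zha26} proved that $h(\Phi_\ell^\f)=\frac1{12}\ell\log\ell+O(\ell)$, with an upper bound whose linear term is about $6.8\,\ell$. Upper bounds of the right order of magnitude on more general Shimura varieties are due to Kieffer \cite{Kie22}.

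For a coordinate on an arbitrary genus 0 cover of $X(1)$ of degree $d$, Ehrlich and Kieffer \cite[Theorem 1.1]{EK26} obtained the inequality
\begin{equation}\label{eq:EK}
h(\Phi)\leq\frac6d\ell\log\ell+O\bigl(\ell\sqrt{\log\ell}\bigr)
\end{equation}
from two simple axioms on the polynomial $\Phi$. They asked whether these axioms can hold on a cover of degree larger than $72$, which would lead to polynomials smaller than Weber's. In this paper, we turn \eqref{eq:EK} into an equality with an exact second term, answer that question, and find the smallest possible height up to a power-saving error.

\subsection*{Main results}

Let $X\to X(1)$ be a cover of degree $d$ defined over a number field, and let $f:X\to\Proj^1$ be an isomorphism. These data are encoded by the rational function $J\in\overline\Q(x)$ of degree $d$ such that $j=J(f)$.

\begin{definition}\label{def:mod}
A \emph{modular polynomial of level $\ell$ for $J$} is a polynomial $\Phi\in\overline\Q[x,y]$, of degree $\ell+1$ in each variable, such that for each zero $(x,y)$ of $\Phi$, the pair $(J(x),J(y))$ is either $(\infty,\infty)$ or a zero of $\Phi_\ell$. It is \emph{nondegenerate} if, for all but finitely many $z$, the function $J$ takes $\ell+1$ distinct values on the roots of $\Phi(z,\cdot)$, and likewise on the roots of $\Phi(\cdot,z)$.
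\end{definition}

The first sentence gives the hypotheses of \cite[Theorem 1.1]{EK26}, except that we do not require $\Phi$ to be monic in $y$. We use the projective height, which agrees with the height of \cite{EK26} on monic polynomials. Nondegeneracy says that $\Phi$ detects all the $\ell$-isogenies.

We will see that nondegeneracy is automatic for $\ell>13$. We will also see that it makes $f$ a modular function $f(\tau)$ with $\Phi(f(\tau),f(M\tau))=0$ for some integer matrix $M$ of determinant $\ell$. We call any such $M$ a \emph{matrix of $\Phi$}. Throughout, $\theta\in[0,7/64]$ is an admissible exponent towards the Ramanujan conjecture for Maass forms on congruence subgroups. By Kim and Sarnak \cite{KS03} one may take $\theta=7/64$, so that $\frac12+\theta=\frac{39}{64}$.

\begin{theorem}\label{thm:height}
Fix $J$ of degree $d$. There exist an integer $m\geq1$ and a function $C_J:\GL_2(\Z/m\Z)\to\R$ with the following property. For every prime $\ell\nmid m$, every modular polynomial $\Phi$ of level $\ell$ for $J$, and every matrix $M$ of $\Phi$,
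\[
h(\Phi)=\frac6d\ell\log\ell+C_J(M)\,\ell+O_J\bigl(\ell^{1/2+\theta}\log\ell\bigr).
\]
\end{theorem}

The constant $C_J(M)$ is a sum of local terms. The archimedean ones do not depend on $M$ and are given by formula \eqref{eq:cJ}. The others come from the places where $J$ has bad reduction. The dependence on $M$ cannot be removed: for $f=j/81$, the constant depends on $\ell$ modulo $3$. Moreover, the error term cannot be replaced by $o(\sqrt\ell)$ in general; see Proposition~\ref{prop:examples}. Under the Ramanujan conjecture, our error term is thus optimal up to the factor $\log\ell$. We do not close the gap between the exponents $1/2$ and $39/64$ unconditionally.

Our second result settles the question of Ehrlich and Kieffer at every prime level.

\begin{theorem}\label{thm:rigid}
Let $\ell$ be a prime.
\begin{enumerate}
\item If $\ell\notin\{2,3,5,7,13\}$, every modular polynomial of level $\ell$ is nondegenerate.
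\item If $J$ has a nondegenerate modular polynomial of level $\ell$, then $X\to X(1)$ is isomorphic over $\C$ to the cover attached to a congruence subgroup of $\SL_2(\Z)$ of level prime to $\ell$. In particular, $d\leq72$.
\item If $\ell\in\{2,3,5,7,13\}$, there are covers of arbitrarily large degree with a monic, degenerate modular polynomial of level $\ell$.
\end{enumerate}
\end{theorem}

The leading coefficient $1/12$ therefore cannot be lowered, and it remains to optimize the second term. Let $\Delta=q\prod_{k\geq1}(1-q^k)^{24}$, and define $g:\C\to\R$ and $\kappa\in\R$ by
\[
g(j(\tau))=-\log\bigl(|\Delta(\tau)|(\im\tau)^6\bigr),\qquad
\kappa=144\,\zeta'(-1)-6+12\log(4\pi)=0.55164\ldots
\]
Let $h_{\min}(\ell)$ be the infimum of $h(\Phi)$ over all $J\in\overline\Q(x)$ and all nondegenerate modular polynomials $\Phi$ of level $\ell$ for $J$. The cover and the coordinate are thus allowed to vary with $\ell$.

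\begin{theorem}\label{thm:min}
For every prime $\ell$, we have $h_{\min}(\ell)\geq\frac1{12}(\ell-1)\log\ell-\frac32\log(\ell+2)$. Moreover, with an absolute implied constant,
\[
h_{\min}(\ell)=\frac1{12}\ell\log\ell+C_0\,\ell+O\bigl(\ell^{1/2+\theta}\log\ell\bigr),
\]
where
\[
C_0=\frac{2g(20^3)-\kappa-10\log2}{72}=0.08522\ldots
\]
The heights of the modular polynomials of $\rr=2^{-1/4}\f$ satisfy the same formula. Those of $\f$ satisfy it with $C_0$ replaced by
\[
C_1=\frac{2g(17^3)-\kappa-4\log2}{72}=0.13833\ldots
\]
\end{theorem}

The function $\rr$ is the classical normalization that gives Ramanujan's class invariants $G_n$. Since $C_1<1/5$, the heuristic bound of \cite{BLS12} holds for all sufficiently large $\ell$; we do not verify the threshold $\ell>2400$ proposed there.

Several of our tools come from earlier work. Ihara's amalgam and the congruence subgroup property are combined as in Serre's argument on Hecke operators for noncongruence groups \cite{Tho89}; see also \cite{Ber94,CDT25}, and \cite{CG97} for a rigidity theorem that assumes many modular equations. The origin of the main term in a product formula for $\Delta$ is well known \cite{Coh84,Aut03}. At archimedean places, we combine the spectral gap of Hecke operators \cite{COU01} with smoothing on small circles as in \cite{FR06}. At finite places, the three cases that we meet are those of the $p$-adic distribution of Hecke orbits studied in \cite{HMR}.

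\subsection*{Organization of the paper}
We prove Theorem~\ref{thm:rigid} in \S\ref{sec:rigid}. In \S\ref{sec:local}, we write the height as a main term plus a sum of local defects. These are estimated in \S\ref{sec:arch} and \S\ref{sec:finite}, which gives Theorem~\ref{thm:height}. Theorem~\ref{thm:min} is proved in \S\ref{sec:min}, and \S\ref{sec:examples} contains the examples on sharpness.

\subsection*{Notation}
We fix an embedding $\overline\Q\subset\C$. We write $J=A/B$ with coprime polynomials $A,B$, and $\Res(A,B)$ for the resultant of their homogenizations of degree $d$. For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends one of the usual absolute values on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. If $F$ is a nonzero polynomial over $K$, then $|F|_v$ is the largest absolute value of its coefficients and $h(F)=\sum_vn_v\log|F|_v$. Finally, $\alpha$ denotes the diagonal matrix with entries $\ell,1$.

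\section{Covers admitting a modular polynomial}\label{sec:rigid}

\subsection{Nondegeneracy}
We use the following consequence of the tables of Cummins and Pauli.

\begin{theorem}[\cite{CP03}]\label{thm:CP}
Let $\Gamma\subseteq\SL_2(\Z)$ be a congruence subgroup of genus $0$ containing $-I$. Its index is at most $72$, with equality only if $\Gamma$ is conjugate to the stabilizer of $\f$ (the group $48A^0$). If its level is prime, this level is at most $13$. If its level is $11$, its index is $11$.
\end{theorem}

The tables list groups up to conjugacy in $\GL_2(\Z)$. This makes no difference here: since $\f$ has real Fourier coefficients, its stabilizer is normalized by $\mathrm{diag}(-1,1)$.

A modular polynomial has no nonconstant factor involving only one variable, because the curve $\Phi_\ell=0$ contains no horizontal or vertical line.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}, items 1 and 3]
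Let $\ell\notin\{2,3,5,7,13\}$. The splitting field of $\Phi_\ell(j,Z)$ over $\C(j)$ is $\C(X(\ell))$, and its Galois group $\PSL_2(\FF_\ell)$ permutes the roots as it permutes $\Proj^1(\FF_\ell)$. View $\C(x)$ as an extension of $\C(j)$ via $j=J(x)$, and let $H\subseteq\PSL_2(\FF_\ell)$ be the Galois group over $\C(x)$. Its fixed field $\C(X(\ell))\cap\C(x)$ has genus $0$. By Theorem~\ref{thm:CP}, the index of $H$ is $1$ or $\ell$. It is prime to $\ell+1$, so $H$ is transitive on $\Proj^1(\FF_\ell)$.

Now let $y$ be a root of $\Phi(x,\cdot)$ in $\overline{\C(x)}$. Then $J(y)$ is a root of $\Phi_\ell(J(x),Z)$, so it has $\ell+1$ conjugates over $\C(x)$. Hence $J$ takes $\ell+1$ distinct values on the roots of $\Phi(x,\cdot)$. The same argument applies to the other variable, which proves item 1.

If $\ell\in\{2,3,5,7,13\}$, then $X_0(\ell)$ has genus $0$. Choose a coordinate $t$ on it, over $\overline\Q$, in which the Fricke involution is $t\mapsto-t$, and write $j=J_0(t)$. For odd $k$, the function $J(x)=J_0(x^{k(\ell+1)})$ has degree $k(\ell+1)^2$, and $x^{\ell+1}+y^{\ell+1}$ is a modular polynomial for it. It is degenerate, since $J$ is constant on its roots in $y$. This proves item 3.
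\end{proof}

\subsection{The congruence property}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}, item 2]
Let $\Phi$ be nondegenerate. For $\tau$ outside a closed discrete subset of $\UH$, the equation $\Phi(x,y)=0$ defines a bijection
\begin{equation}\label{eq:bij}
J^{-1}(j(\tau))\longrightarrow J^{-1}(j(\ell\tau)),
\end{equation}
which varies holomorphically with $\tau$. Let $\mathcal B$ be the set of points of $\UH$ around which the cover $\{(\tau,x):J(x)=j(\tau)\}\to\UH$ has nontrivial local monodromy. This set is discrete and stable under $\SL_2(\Z)$. By \eqref{eq:bij}, we have $\tau\in\mathcal B$ if and only if $\ell\tau\in\mathcal B$. So $\mathcal B$ is stable under $\tau\mapsto\tau+\ell^{-k}$ for every $k$, and must be empty.

As $\UH$ is simply connected, the set $\mathcal F$ of meromorphic functions $\varphi$ on $\UH$ with $J\circ\varphi=j$ has $d$ elements. The group $\SL_2(\Z)$ acts on $\mathcal F$ on the right, by composition. The symmetric functions of an orbit are invariant and algebraic over $\C(j)$, so they lie in $\C(j)$. Since $A(x)-jB(x)$ is irreducible over $\C(j)$, the action is transitive. Fix an element $f(\tau)$ of $\mathcal F$. Its stabilizer $\Gamma$ contains $-I$ and has index $d$. Comparing degrees, we see that $f$ identifies $\Gamma\backslash\UH^*$ with $X$ as a cover of $X(1)$.

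By \eqref{eq:bij}, there is a permutation $\sigma$ of $\mathcal F$ characterized by $\Phi(\varphi(\tau),(\sigma\varphi)(\alpha\tau))=0$. Replacing $\tau$ by $\gamma\tau$ gives
\[
\sigma(\varphi\circ\gamma)=(\sigma\varphi)\circ\alpha\gamma\alpha^{-1}\qquad(\gamma\in\Gamma_0(\ell)).
\]
Therefore the formula $\varphi*\gamma=\sigma^{-1}\bigl((\sigma\varphi)\circ\alpha\gamma\alpha^{-1}\bigr)$ defines a right action of $\alpha^{-1}\SL_2(\Z)\alpha$ on $\mathcal F$ that agrees with the first action on $\Gamma_0(\ell)$.

By Ihara's theorem \cite[II.1.4]{Ser80}, the group $\SL_2(\Z[1/\ell])$ is the amalgam of $\SL_2(\Z)$ and $\alpha^{-1}\SL_2(\Z)\alpha$ along $\Gamma_0(\ell)$. It thus acts on the finite set $\mathcal F$, extending the action of $\SL_2(\Z)$. By \cite{Men67,Ser70}, every subgroup of finite index of $\SL_2(\Z[1/\ell])$ contains the kernel of reduction modulo some integer $n$ prime to $\ell$. Hence $\Gamma\supseteq\Gamma(n)$, and $d\leq72$ by Theorem~\ref{thm:CP}.
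\end{proof}

\subsection{Modular polynomials and isogenies}\label{subsec:isog}
Keep $f(\tau)$ and $\Gamma$ as above. Writing $\sigma f=f\circ\gamma$ with $\gamma\in\SL_2(\Z)$ shows that $\gamma\alpha$ is a matrix of $\Phi$. Let $M$ be any matrix of $\Phi$, and let $n$ be any multiple of the level of $\Gamma$ that is prime to $\ell$.

The group $\Gamma(n)$ surjects onto $\SL_2(\FF_\ell)$. So we can find $M_0,\ldots,M_\ell\in M\Gamma(n)$ representing all the integer matrices of determinant $\ell$ modulo left multiplication by $\SL_2(\Z)$. The functions $f(M_i\tau)$ are distinct, and hence
\begin{equation}\label{eq:roots}
\text{the roots of }\Phi(f(\tau),y)\text{ are }f(M_0\tau),\ldots,f(M_\ell\tau).
\end{equation}

Let $Y(n)$ be the modular curve of pairs $(E,P)$, where the column $P$ is a basis of $E[n]$ with a fixed Weil pairing. We uniformize it by sending $\tau$ to $\C/(\Z\tau+\Z)$ with the basis $(\tau/n,1/n)^{\mathsf T}$. Then $f$ is a function on $Y(n)$. It is defined over $\overline\Q$, being a root of $A(x)-jB(x)$.

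The point $M_i\tau$ corresponds to $\C/\Lambda_i$, where $\Lambda_i$ is spanned by the entries of $M_i(\tau,1)^{\mathsf T}$, with the basis $\frac1nM_i(\tau,1)^{\mathsf T}$. Multiplication by $\ell$ on $\C$ induces an $\ell$-isogeny onto this curve. Since $M_i\equiv M\bmod n$, we can rewrite \eqref{eq:roots} as follows:
\begin{equation}\label{eq:moduli}
\text{the roots of }\Phi(f(E,P),y)\text{ are the }f\bigl(E/C,\ \ell^{-1}M\phi_C(P)\bigr).
\end{equation}
Here $C$ runs through the subgroups of $E$ of order $\ell$, and $\phi_C:E\to E/C$ is the quotient map. This algebraic statement remains valid over any field containing $\overline\Q$. It determines $\Phi$ up to a scalar. In particular, after scaling, $\Phi$ has coefficients in any number field that contains the $n$-th roots of unity and over which $f$ is defined.

\section{Local decomposition of the height}\label{sec:local}

Let $\Phi$ be a nondegenerate modular polynomial of level $\ell$, and let $K$ be a number field containing the coefficients of $A$, $B$ and $\Phi$. Write
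\[
\Phi(x,y)=D(x)\prod_{i=0}^\ell(y-y_i),
\]
where the roots $y_i$ depend on $x$.

\begin{lemma}\label{lem:beta}
There exists $\beta\in K^\times$ such that
\begin{equation}\label{eq:beta}
D(x)^d\prod_{i=0}^\ell\bigl(B(y_i)Z-A(y_i)\bigr)=\beta\,B(x)^{\ell+1}\,\Phi_\ell(J(x),Z).
\end{equation}
\end{lemma}

\begin{proof}
Up to sign, the left-hand side is the resultant in $y$ of $\Phi(x,y)$ and $B(y)Z-A(y)$. So it lies in $K[x,Z]$, as does $B(x)^{\ell+1}\Phi_\ell(J(x),Z)$. By nondegeneracy, these two polynomials have the same roots in $Z$, and their quotient lies in $K(x)$.

Neither polynomial vanishes identically in $Z$ at a point $x_0\in\overline\Q$. For the first, this is because $\Phi(x_0,y)\neq0$ and the homogenizations of $A$ and $B$ have no common zero. The second is a nonzero multiple of $\Phi_\ell(J(x_0),Z)$ if $B(x_0)\neq0$, and equals $A(x_0)^{\ell+1}$ otherwise. The quotient is therefore constant.
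\end{proof}

Let $v$ be a place of $K$. We let $x$ range over an algebraically closed valued extension of $K_v$, and write $|\cdot|$ for its absolute value. Put
\begin{align*}
G_v(x)&=\tfrac1d\log\max(|A(x)|,|B(x)|),& b_v&=\tfrac1d\log|\beta| &&\text{if }v\nmid\infty,\\
G_v(x)&=\tfrac1d\bigl(\log|B(x)|+g(J(x))\bigr),& b_v&=\tfrac1d\log|\beta|+\tfrac6d(\ell-1)\log\ell &&\text{if }v\mid\infty.
\end{align*}
Let $u_v(x)=\log^+|x|-G_v(x)$, and define the \emph{defect} of $\Phi$ at $v$ by
\[
\delta_v(\Phi)=\log|\Phi|_v-b_v.
\]
It is unchanged if we scale $\Phi$ or the pair $(A,B)$. The product formula gives
\begin{equation}\label{eq:decomp}
h(\Phi)=\frac6d(\ell-1)\log\ell+\sum_vn_v\delta_v(\Phi).
\end{equation}

\begin{lemma}\label{lem:key}
If $B(x)D(x)\neq0$, then $\log|D(x)|+\sum_iG_v(y_i)=b_v+(\ell+1)G_v(x)$.
\end{lemma}

\begin{proof}
Suppose that $v$ is finite. Since $\Phi_\ell$ has integer coefficients and is monic of degree $\ell+1$ in each variable, the Gauss norm of $\Phi_\ell(j,Z)$ in $Z$ is $\max(1,|j|)^{\ell+1}$. It then suffices to take Gauss norms in \eqref{eq:beta}.

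Suppose that $v$ is archimedean. The leading coefficients in \eqref{eq:beta} give $D(x)^d\prod_iB(y_i)=\beta B(x)^{\ell+1}$. The product expansion of $\Delta$ gives
\[
\Bigl|\Delta(\ell\tau)\prod_{k=0}^{\ell-1}\Delta\Bigl(\frac{\tau+k}\ell\Bigr)\Bigr|=|\Delta(\tau)|^{\ell+1},
\]
and the imaginary parts of these $\ell+1$ points have product $\ell^{1-\ell}(\im\tau)^{\ell+1}$. Thus $\sum_ig(J(y_i))=(\ell+1)g(J(x))+6(\ell-1)\log\ell$, and the lemma follows.
\end{proof}

For finite $v$, call $\xi$ \emph{generic} if $|\xi|=1$ and its residue class is transcendental over the prime field. In that case $|F(\xi)|=|F|_v$ for all $F\in K[x]$. We call $v$ \emph{good} if $\max(|A|_v,|B|_v)=|\Res(A,B)|_v=1$, which holds for all but finitely many $v$.

\begin{proposition}\label{prop:positive}
If $v$ is finite and the $y_i$ are the roots of $\Phi(\xi,y)$ for a generic $\xi$, then
\begin{equation}\label{eq:deltafinite}
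\delta_v(\Phi)=\sum_{i=0}^\ell\bigl(u_v(y_i)-u_v(\xi)\bigr)\geq0.
\end{equation}
If $v$ is good, then $\delta_v(\Phi)=0$. If $v$ is archimedean, then $\delta_v(\Phi)\geq-\frac32\log(\ell+2)$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:key} can be rewritten as
\begin{equation}\label{eq:mahler}
\log|D(x)|+\sum_i\log^+|y_i|=b_v+(\ell+1)\log^+|x|+\sum_i\bigl(u_v(y_i)-u_v(x)\bigr).
\end{equation}
If $v$ is finite and $x=\xi$, the left-hand side is $\log|\Phi|_v$, which gives the equality in \eqref{eq:deltafinite}. After scaling so that $\max(|A|_v,|B|_v)=1$, we have for all $z$ the standard inequalities
\[
|\Res(A,B)|\max(1,|z|)^d\leq\max(|A(z)|,|B(z)|)\leq\max(1,|z|)^d.
\]
They say that
\begin{equation}\label{eq:ubounds}
0=u_v(\xi)\leq u_v(z)\leq-\tfrac1d\log|\Res(A,B)|,
\end{equation}
and both claims at finite places follow.

If $v$ is archimedean, the left-hand side of \eqref{eq:mahler} is the logarithmic Mahler measure of $\Phi(x,\cdot)$. Bounding the Mahler measure by the Euclidean norm of the coefficients, we see that it is at most $\log|\Phi|_v+(\ell+1)\log^+|x|+\frac32\log(\ell+2)$. Since $g(j)\leq\log^+|j|+O(1)$, the function $u_v$ is bounded below. We conclude by letting $u_v(x)$ tend to its infimum in \eqref{eq:mahler}.
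\end{proof}

Together with \eqref{eq:decomp}, this gives a lower bound that does not involve the coordinate.

\begin{corollary}\label{cor:lower}
We have $h(\Phi)\geq\frac6d(\ell-1)\log\ell-\frac32\log(\ell+2)$.
\end{corollary}

\section{Archimedean places}\label{sec:arch}

Fix an archimedean place $v$. We view $J$ and $\Phi$ over $\C$ by means of $v$, and write $G,u,b$ for $G_v,u_v,b_v$. Definition~\ref{def:mod} is stable under Galois conjugation, so \S\ref{sec:rigid} applies. It identifies $Y=\Proj^1(\C)\setminus J^{-1}(\infty)$ with $\Gamma\backslash\UH$ for a congruence subgroup $\Gamma$ of level prime to $\ell$. Let $\mu$ be the hyperbolic probability measure on $Y$, and let $\nu$ be the uniform probability measure on the unit circle.

\subsection{Potential theory}
Put $dd^c=\frac1{2\pi}\nabla^2$, and denote the Dirichlet form on $Y$ by
\[
\langle w_1,w_2\rangle=\frac1{2\pi}\int_Y\nabla w_1\cdot\nabla w_2,\qquad\|w\|^2=\langle w,w\rangle.
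\]
We have $\nabla^2(-6\log\im\tau)=6/(\im\tau)^2$, and $g(j)=\log|j|-6\log\log|j|+O(1)$ as $j\to\infty$. It follows that $G$ is subharmonic on $\C$, with $dd^cG=\mu$, and that $dd^cu=\nu-\mu$ on $Y$. Applying the maximum principle inside and outside the unit circle gives
\begin{equation}\label{eq:maxprinciple}
G(x)\leq\max_{|z|=1}G(z)+\log^+|x|.
\end{equation}

Near a cusp, moved to $i\infty$, the function $u$ is the sum of $\frac6d\log\im\tau$ and a Lipschitz function of a local coordinate on $\Proj^1(\C)$. Hence $u$ is Lipschitz for the hyperbolic metric. Functions with this property lie in $L^2(\mu)$ and have finite Dirichlet norm. Green's formula $\int w_1\,dd^cw_2=-\langle w_1,w_2\rangle$ holds for all such functions used below, because the boundary terms on horocycles are $O(\log(\im\tau)/\im\tau)$.

For a function $w$ on $Y$, put $Tw(x)=\sum_iw(y_i)$. By \eqref{eq:roots}, the operator $T$ preserves hyperbolic Lipschitz functions, and $\int Tw\,d\mu=(\ell+1)\int w\,d\mu$.

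\begin{lemma}\label{lem:gap}
If $w_1,w_2$ are Lipschitz, then $|\langle Tw_1,w_2\rangle|\leq2\ell^{1/2+\theta}\|w_1\|\,\|w_2\|$.
\end{lemma}

\begin{proof}
Let $n$ be the level of $\Gamma$. By \eqref{eq:roots}, $T$ is the restriction of the usual Hecke operator on $L^2(\Gamma(n)\backslash\UH)$, composed with the unitary action of an element of $\SL_2(\Z/n\Z)$. The orthogonal complement of the constants is spanned by cusp forms and unitary Eisenstein series. On these, the Hecke eigenvalues have modulus at most $2\ell^{1/2+\theta}$ and $2\ell^{1/2}$ respectively. So $T$ has norm at most $2\ell^{1/2+\theta}$ on this complement.

Let $\mathcal L$ be the nonnegative hyperbolic Laplacian. Up to a constant factor, the Dirichlet form is the $L^2$ inner product of $\mathcal L^{1/2}w_1$ and $\mathcal L^{1/2}w_2$. These two functions are orthogonal to the constants, and $T$ commutes with $\mathcal L^{1/2}$. The lemma follows.
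\end{proof}

The next lemma is a form of Rohrlich's modular Jensen formula \cite{Roh84}.

\begin{lemma}\label{lem:rohrlich}
Let $\kappa_J=\kappa/d+d^{-2}\log|\Res(A,B)|$. For $z\in\C$,
\[
\int\bigl(\log|x-z|-G(x)\bigr)\,d\mu(x)=G(z)-\kappa_J.
\]
\end{lemma}

\begin{proof}
Call the left-hand side $V(z)$. It is subharmonic with $dd^cV=\mu$, and it is at most $\log^+|z|+O(1)$ because $u\in L^1(\mu)$. So $V-G$ is harmonic on $\C$, and bounded above by $O(\log\log|z|)$ at infinity. It is therefore constant.

For $J(x)=x$, this constant is $-\kappa$. Indeed, evaluating at $z=0$, this amounts to
\[
g(0)-\int_{\SL_2(\Z)\backslash\UH}\bigl(\log|j|-g(j)\bigr)\,d\mu=144\bigl(\zeta'(-1)+\tfrac12\zeta(-1)\bigr)+12\log(4\pi).
\]
This is the formula of Bost and K\"uhn \cite{Kuh01} for the arithmetic self-intersection of modular forms of weight $12$, computed with the sections $\Delta$ and $j\Delta$. The last term appears because the Petersson norm in \cite{Kuh01} is $|F|(4\pi\im\tau)^6$.

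In general, choose $j_0\in\C$ such that $A-j_0B=c\prod_{k=1}^d(x-z_k)$ with $c\neq0$. Since $J$ pushes $\mu$ forward to the hyperbolic probability measure of $X(1)$, the case just treated gives $\sum_kV(z_k)=g(j_0)-\kappa-\log|c|$. On the other hand, $|\Res(A,B)|=|c|^d\prod_k|B(z_k)|$, so $\sum_kG(z_k)=g(j_0)+\frac1d\log|\Res(A,B)|-\log|c|$. Subtracting identifies the constant.
\end{proof}

\subsection{The archimedean defect}
Define
\begin{equation}\label{eq:cJ}
c(J)=2\max_{|x|=1}G(x)-\frac\kappa d-\frac1{d^2}\log|\Res(A,B)|.
\end{equation}
This number is unchanged if we scale $(A,B)$. We denote it by $c_v$ when we need to specify the place.

\begin{proposition}\label{prop:arch}
We have $c(J)\geq0$ and, with an absolute implied constant,
\[
\delta_v(\Phi)=(\ell+1)c(J)+O\bigl(\ell^{1/2+\theta}(c(J)+\log\ell)\bigr).
\]
\end{proposition}

\begin{proof}
Integrating Lemma~\ref{lem:rohrlich} against $\nu$ gives $\int u\,d\mu=\int G\,d\nu-\kappa_J$. Hence
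\[
0\leq\|u\|^2=\int u\,d(\mu-\nu)=2\int G\,d\nu-\kappa_J\leq c(J).
\]
For $|a|=1$, let $\nu_a$ be the uniform probability measure on the circle $|x-a|=1/\ell$. Put
\[
L_a(x)=\int\log|x-z|\,d\nu_a(z)=\log\max(|x-a|,1/\ell),\qquad u_a=L_a-G.
\]
Then $u_a$ is Lipschitz, $dd^cu_a=\nu_a-\mu$, and $\int u_a\,d\mu=\int G\,d\nu_a-\kappa_J$. Moreover,
\[
\|u_a-u\|^2=-\int(L_a-\log^+|\cdot|)\,d(\nu_a-\nu)=\log\ell+2\int L_a\,d\nu\leq\log(4\ell),
\]
so that $\|u_a\|^2\leq2c(J)+2\log(4\ell)$.

For $|a|=|a'|=1$, let $I(a,a')=\iint\log|\Phi(x,y)|\,d\nu_a(x)\,d\nu_{a'}(y)$. By Lemma~\ref{lem:key}, the integral over $y$ equals
\[
\log|D(x)|+\sum_iL_{a'}(y_i)=b+(\ell+1)G(x)+Tu_{a'}(x).
\]
By Green's formula, $\int Tu_{a'}\,d\nu_a=(\ell+1)\int u_{a'}\,d\mu-\langle Tu_{a'},u_a\rangle$. Lemma~\ref{lem:gap} now gives
\[
I(a,a')=b+(\ell+1)\Bigl(\int G\,d\nu_a+\int G\,d\nu_{a'}-\kappa_J\Bigr)+O\bigl(\ell^{1/2+\theta}(c(J)+\log\ell)\bigr).
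\]

By Cauchy's inequalities and subharmonicity,
\[
\log|\Phi|_v\leq\max_{|a|=|a'|=1}\log|\Phi(a,a')|\leq\max_{|a|=|a'|=1}I(a,a').
\]
By \eqref{eq:maxprinciple}, we have $\int G\,d\nu_a\leq\max_{|z|=1}G(z)+1/\ell$. This proves the upper bound.

For the lower bound, let $a=a'$ maximize $G$ on the unit circle. Then $\int G\,d\nu_a\geq G(a)$ by subharmonicity, and the triangle inequality gives
\[
I(a,a)\leq\log|\Phi|_v+2\log(\ell+2)+2(\ell+1)/\ell.\qedhere
\]
\end{proof}

\section{Finite places}\label{sec:finite}

In this section, $J$ is fixed and has a nondegenerate modular polynomial of some level. Let $n$ be $12$ times the level of the group $\Gamma$ of \S\ref{sec:rigid}. Let $K$ be a number field containing the $n$-th roots of unity, over which $A$, $B$ and $f:Y(n)\to\Proj^1$ are defined. By \S\ref{subsec:isog}, every nondegenerate modular polynomial of level $\ell\nmid n$ can be scaled to have coefficients in $K$.

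\begin{proposition}\label{prop:finite}
Let $v$ be a finite place of $K$. There exist a multiple $m_v$ of $n$ and a function $c_v:\GL_2(\Z/m_v\Z)\to\R$ such that
\[
\delta_v(\Phi)=c_v(M)\,\ell+O_{J,v}(\sqrt\ell)
\]
whenever $\Phi$ is a nondegenerate modular polynomial of level $\ell\nmid m_v$ with matrix $M$.
\end{proposition}

Note that $M$ modulo $m_v$ determines $\ell=\det M$ modulo $m_v$. The proof occupies \S\S\ref{subsec:setup}--\ref{subsec:ss}.

\subsection{Setup}\label{subsec:setup}
Let $p$ be the residue characteristic of $v$, and assume that $\ell\nmid pn$. Scale $(A,B)$ so that $\max(|A|_v,|B|_v)=1$. For a point $(E,P)$ of $Y(n)$, put $U(E,P)=u_v(f(E,P))$, extending $u_v$ to $\infty$ by continuity if needed. By \eqref{eq:ubounds}, $U$ is nonnegative and bounded. The functions $F_0=1/B(f)$ and $F_1=f^d/B(f)$ are regular on $Y(n)$, and
\begin{equation}\label{eq:U}
U=\frac1d\log\frac{\max(|F_0|,|F_1|)}{\max(1,|j|)}.
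\end{equation}

Choose a complete discretely valued extension $L$ of $K_v$ whose residue field $k$ is algebraically closed and transcendental over $\FF_p$. Choose a generic $\xi\in L$. After a finite extension of $L$, we have $\xi=f(E,P)$ with $(E,P)\in Y(n)(L)$. None of these choices depends on $\ell$. By \eqref{eq:moduli} and \eqref{eq:deltafinite},
\begin{equation}\label{eq:sumC}
\delta_v(\Phi)=\sum_CU\bigl(E/C,\ \ell^{-1}M\phi_C(P)\bigr).
\end{equation}

Let $\Y$ be the Katz--Mazur model of $Y(n)$ over the valuation ring $\OO_v$ of $K_v$, defined with Drinfeld bases of the given Weil pairing \cite{KM85}. Since $12\mid n$, it is a fine moduli scheme, finite and flat over the affine $j$-line. In particular, nonzero constant multiples of $F_0$ and $F_1$ are regular on $\Y$.

If $|j(E)|\leq1$, then $(E,P)$ extends to a point of $\Y(\OO_L)$, and we write $\bar E$ for the reduction of $E$. In this case $E[\ell]$ is constant over $\OO_L$, so all the points in \eqref{eq:sumC} lie in $\Y(\OO_L)$, and distinct subgroups $C$ have distinct reductions.

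\subsection{Multiplicative reduction}
Suppose that $|j(E)|>1$. For $z\in\overline L$ with $0<|z|<1$, let $E_z=\overline L^\times/z^{n\Z}$ be the Tate curve. Give it the basis $Q_z=(z,\zeta_n)^{\mathsf T}$, where the root of unity $\zeta_n$ is chosen to give the prescribed pairing.

For $N\in\SL_2(\Z/n\Z)$, the values $F_0(E_z,NQ_z)$ and $F_1(E_z,NQ_z)$ are given by nonzero Laurent series in $\OO_v((z))\otimes K_v$. By Weierstrass preparation, the absolute value of such a series has the form $c|z|^s$ when $|z|$ is close to $1$. Since $|j(E_z)|=|z|^{-n}$, formula \eqref{eq:U} provides constants $U_N$ such that
\[
U(E_z,NQ_z)=U_N+O\bigl(\log|z|^{-1}\bigr)\qquad\text{as }|z|\to1.
\]

Write $(E,P)=(E_z,NQ_z)$. For each $\ell$-th root $z'$ of $z$, the identity of $\overline L^\times$ induces an $\ell$-isogeny $E_z\to E_{z'}$ that sends $Q_z$ to $\alpha Q_{z'}$. These $\ell$ isogenies have distinct kernels. So $\ell$ of the terms in \eqref{eq:sumC} are $U(E_{z'},N'Q_{z'})$, where $N'=\ell^{-1}MN\alpha$ depends only on $M$ modulo $n$. As $\log|z'|=O(1/\ell)$, we obtain $\delta_v(\Phi)=U_{N'}\,\ell+O(1)$.

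\subsection{Ordinary reduction}
Suppose that $\bar E$ is ordinary, and write $n=p^en'$ with $p\nmid n'$. By \cite[Theorem 13.7.6 and Corollary 12.6.2]{KM85}, the ordinary locus in the special fiber of $\Y$ is a disjoint union of smooth, geometrically irreducible curves. The curve containing a point $(\bar E,\bar P)$ is determined by the kernel of
\[
(\Z/p^e\Z)^2\to\bar E(k),\qquad(s,t)\mapsto n'(s\bar P_1+t\bar P_2).
\]
Each $\phi_C$ is injective on the $p^e$-torsion of $\bar E(k)$. Therefore all the points in \eqref{eq:sumC} reduce to the same curve $\mathcal C$, which depends only on $M$ modulo $n$.

The scheme $\Y$ is smooth along $\mathcal C$. So each $F_i$ is a constant times a function that is regular along $\mathcal C$ and does not vanish identically on it. Hence $U$ takes a constant value $U_{\mathcal C}$ on the points of $\Y(\OO_L)$ that reduce to $\mathcal C$ minus a finite set.

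The exceptional points involve finitely many elliptic curves $\bar E'$ over $k$. For each of them, $\Hom(\bar E,\bar E')$ is a lattice of rank at most $2$ on which the degree is positive definite. It thus has $O(\sqrt\ell)$ elements of degree $\ell$. Since $U$ is bounded, we obtain $\delta_v(\Phi)=U_{\mathcal C}\,\ell+O(\sqrt\ell)$.

\subsection{Supersingular reduction}\label{subsec:ss}
Suppose that $\bar E$ is supersingular. Let $\varpi$ be a uniformizer of $L$. Choose $s\geq1$ such that $\varpi^{s-1}F_0$ and $\varpi^{s-1}F_1$ are regular on $\Y_{\OO_L}$, and put $R=\OO_L/\varpi^s$. On $\Y(\OO_L)$ we have $\max(|F_0|,|F_1|)\geq1$, because $U\geq0$. So the value of $U$ at a point of $\Y(\OO_L)$ depends only on its image in $\Y(R)$.

By Drinfeld's rigidity lemma \cite[Lemma 1.1.3]{Kat81}, there is an integer $r$ such that, for any two elliptic curves over $R$ and any homomorphism $\chi$ between their reductions, $p^r\chi$ lifts to $R$.

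Let $\bar E'$ be a supersingular curve over $k$. An isogeny $\phi:\bar E\to\bar E'$ of degree prime to $pn$ lifts to an isogeny $\tilde\phi:E\to E_\phi$ over $\OO_L$, obtained by lifting its \'etale kernel.

\begin{lemma}\label{lem:ST}
The isomorphism class of $(E_\phi,\tilde\phi(P))$ over $R$ depends only on the class of $\phi$ modulo $np^r\Hom(\bar E,\bar E')$.
\end{lemma}

\begin{proof}
Let $\phi_2=\phi_1+np^r\chi$, and let $\tilde\chi:E_R\to(E_{\phi_1})_R$ lift $p^r\chi$. Then $\psi=\tilde\phi_1+n\tilde\chi$ is an isogeny over $R$ that lifts $\phi_2$. Its kernel is the unique \'etale lift of $\ker\phi_2$. So there is an isomorphism $(E_{\phi_2})_R\to(E_{\phi_1})_R$ carrying $\tilde\phi_2$ to $\psi$. Finally, $\psi(P)=\tilde\phi_1(P)$ because $nP=0$.
\end{proof}

Each subgroup $C$ reduces to the kernel of exactly $\#\Aut(\bar E')$ isogenies $\bar E\to\bar E'$, for a unique $\bar E'$ up to isomorphism. By Lemma~\ref{lem:ST}, the sum \eqref{eq:sumC} takes the form
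\[
\delta_v(\Phi)=\sum_{\bar E'}\sum_\Lambda\frac{U(\bar E',\Lambda,M\bmod n)}{\#\Aut(\bar E')}\,r_\Lambda(\ell).
\]
Here $\Lambda$ runs through the cosets of $np^r\Hom(\bar E,\bar E')$, and $r_\Lambda(\ell)$ is the number of elements of $\Lambda$ of degree $\ell$. Both sums run over finite sets that are independent of $\ell$.

The series $\sum_{\phi\in\Lambda}q^{\deg\phi}$ is the theta series of a coset of a positive definite lattice of rank $4$. It is a modular form of weight $2$ for a congruence subgroup \cite[\S4.9]{Miy89}. Being invariant under $\tau\mapsto\tau+1$, it is modular for some $\Gamma_1(m')$.

At primes $\ell\nmid m'$, the coefficient of its Eisenstein part is a fixed linear combination of terms $\chi_1(\ell)+\chi_2(\ell)\ell$, where $\chi_1,\chi_2$ are Dirichlet characters modulo $m'$ \cite[Theorem 4.6.2]{DS05}. The coefficient of its cuspidal part is $O(\sqrt\ell)$ by the Ramanujan bound in weight $2$ (Eichler, Shimura, Igusa). Thus $r_\Lambda(\ell)=e_\Lambda(\ell)\,\ell+O(\sqrt\ell)$, where $e_\Lambda$ is periodic. This completes the proof of Proposition~\ref{prop:finite}.\qed

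\subsection{Proof of Theorem~\ref{thm:height}}
If $J$ has no nondegenerate modular polynomial, take $m=2\cdot3\cdot5\cdot7\cdot13$; the statement is then empty by Theorem~\ref{thm:rigid}. Otherwise, let $S$ be the finite set of finite places of $K$ that are not good. Let $m$ be a common multiple of $2\cdot3\cdot5\cdot7\cdot13$, of $n$, and of the $m_v$ for $v\in S$. Every modular polynomial of level $\ell\nmid m$ is nondegenerate. By \eqref{eq:decomp} and Propositions~\ref{prop:positive}, \ref{prop:arch} and~\ref{prop:finite}, the theorem holds with
\[
C_J(M)=\sum_{v\mid\infty}n_vc_v+\sum_{v\in S}n_vc_v(M).
\]
\qed

\section{The smallest modular polynomials}\label{sec:min}

For $\f$ and $\rr=2^{-1/4}\f$, the rational functions are
\[
J_\f=\frac{(x^{24}-16)^3}{x^{24}},\qquad J_\rr=\frac{64(4x^{24}-1)^3}{x^{24}}.
\]
We take $A$ and $B$ to be the displayed numerators and denominators. The absolute values of their resultants are $2^{288}$ and $2^{720}$ respectively.

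For $\ell\geq5$, the Weber modular polynomial $\Phi_\ell^\f$ is nondegenerate, symmetric and monic, and lies in $\Z[x,y]$; see \cite[\S6]{EK26}. We put
\[
\Phi_\ell^\rr(x,y)=2^{-(\ell+1)/4}\,\Phi_\ell^\f(2^{1/4}x,2^{1/4}y).
\]

\subsection{Heights for the two normalizations}

\begin{lemma}\label{lem:weberfinite}
The defects of $\Phi_\ell^\f$ and $\Phi_\ell^\rr$ vanish at all finite places.
\end{lemma}

\begin{proof}
For either polynomial, the leading coefficients in \eqref{eq:beta} give $\Phi(x,0)^{24}=\beta x^{24(\ell+1)}$. Since $\Phi$ is monic in $x$, we get $\Phi(x,0)=x^{\ell+1}$ and $\beta=1$. It remains to show that the coefficients of $\Phi_\ell^\rr$ are integral at each place above $2$.

Write $\Phi_\ell^\f=\sum c_{ab}x^ay^b$. Let $\xi$ be generic, and let $y_i$ be the roots of $\Phi_\ell^\f(\sqrt2\,\xi,y)$. As $|J_\f(\sqrt2\,\xi)|=1$, we have $|J_\f(y_i)|\leq1$, which forces $|y_i|\geq|\sqrt2|$. The product of the $|y_i|$ is $|\sqrt2|^{\ell+1}$, so they all equal $|\sqrt2|$. Therefore $|c_{ab}|\leq|\sqrt2|^{\ell+1-a-b}$. Since also $|c_{ab}|\leq1$, we get $|c_{ab}|\leq|2^{1/4}|^{\ell+1-a-b}$, as required.
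\end{proof}

In the rest of this section, $y$ denotes $\im\tau$. Put
\[
\omega(\tau)=g(j(\tau))=2\pi y-6\log y+\varepsilon(\tau),\qquad\varepsilon(\tau)=-24\sum_{k\geq1}\log|1-q^k|.
\]
We have $|\varepsilon(\tau)|\leq\varepsilon(iy)$, which is less than $1.11$ for $y\geq1/2$ and less than $0.05$ for $y\geq1$. In particular, $\omega(\tau)\leq\omega(iy)$. We also set $\omega_0=\omega(i\sqrt2)=g(20^3)=6.80964\ldots$

The function $\psi(\lambda)=\omega(ie^\lambda)$ is even, and $\psi'(\lambda)=2\pi yE_2(iy)-6$ with $y=e^\lambda$, where $E_2$ is the Eisenstein series of weight $2$. Since $E_2(iy)$ increases from $3/\pi$ to $1$ on $[1,\infty)$, we find
\begin{equation}\label{eq:psi}
\psi''\geq6\ \text{ on }\R,\qquad0\leq\psi'(\lambda)\leq2\pi e^\lambda-6\ \text{ for }\lambda\geq0.
\end{equation}

Let $s(\tau)=2^{12}\Delta(2\tau)/\Delta(\tau)=2^{12}q\prod_k(1+q^k)^{24}$. This Hauptmodul for $\Gamma_0(2)$ satisfies
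\begin{equation}\label{eq:s}
j=\frac{(s+16)^3}s,\qquad s\Bigl(\frac{-1}{2\tau}\Bigr)=\frac{2^{12}}{s(\tau)},\qquad\log\Bigl|\frac{s(\tau)}{64}\Bigr|=\omega(\tau)-\omega(2\tau).
\end{equation}
Let $\mathcal D=\{|\re\tau|\leq1/2,\ |\tau|\geq1/\sqrt2\}$ be the usual fundamental domain of the Fricke group of level $2$, on which $y\geq1/2$. We have $|s|=64$ on the arc $|\tau|=1/\sqrt2$, and $|s|<64$ elsewhere in $\mathcal D$ by the maximum principle. So $s$ maps $\mathcal D$ onto $\{0<|s|\leq64\}$. It maps the imaginary half-line in $\mathcal D$ onto $(0,64]$.

\begin{lemma}\label{lem:weberarch}
We have $c(J_\rr)=C_0$ and $c(J_\f)=C_1$.
\end{lemma}

\begin{proof}
In both cases, $G=g(J)/72$ on the unit circle. Given the resultants, it suffices to show that the maximum of $g(J)$ on that circle is $g(20^3)$ for $J_\rr$, and $g(17^3)$ for $J_\f$.

For $J_\rr$, we have $J_\rr(x)=j(\tau)$ when $s(\tau)=-64x^{24}$. The unit circle corresponds to the arc in $\mathcal D$. There $1\leq2y\leq\sqrt2$, so $\omega(\tau)=\omega(2\tau)\leq\omega(2iy)\leq\omega_0$ by \eqref{eq:s} and \eqref{eq:psi}. Equality holds at $\tau=i/\sqrt2$.

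For $J_\f$, we take $s(\tau)=-x^{24}$, and consider $\tau\in\mathcal D$ with $|s(\tau)|=1$. If $y\leq1$, then $|s(\tau)|\geq2^{12}e^{-2\pi-1.16}>1$. So $y>1$. Since $|s(\tau)|\leq s(iy)$, we have $y\leq y_1$, where $s(iy_1)=1$. Hence $\omega(\tau)\leq\omega(iy)\leq\omega(iy_1)=g(17^3)=6.64211\ldots$, with equality at $\tau=iy_1$.
\end{proof}

\subsection{An extremal problem}
We now show that no change of coordinate lowers $c(J_\rr)$. For $x\in\C^\times$, choose $\tau$ with $s(\tau)=-64x^{24}$, and put
\[
W(x)=\frac{\omega(\tau)+\omega(2\tau)-2\omega_0}{72},\qquad\sigma=\bigl|\log|x|\bigr|.
\]
By \eqref{eq:s}, we have $W(1/x)=W(x)$.

\begin{lemma}\label{lem:W}
For all $x\in\C^\times$, we have $W(x)\geq\frac56\sigma-\frac16$. If $x^{24}$ is a negative real number and $\sigma\leq2$, then $W(x)\geq\log\cosh\sigma$.
\end{lemma}

\begin{proof}
We may assume that $|x|\leq1$ and $\tau\in\mathcal D$, so that $24\sigma=\omega(2\tau)-\omega(\tau)$. Then
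\[
72\Bigl(W-\frac56\sigma\Bigr)=(\pi y-12\log y)+\Bigl(\frac72\varepsilon(\tau)-\frac32\varepsilon(2\tau)\Bigr)+(9\log2-2\omega_0).
\]
The last bracket exceeds $-7.39$. If $y\geq1$, the first two exceed $-4.09$ and $-0.25$. If $1/2\leq y\leq1$, they are at least $\pi$ and $-3.96$. In both cases the sum exceeds $-12$, which proves the first inequality.

The function $\frac56\sigma-\frac16-\log\cosh\sigma$ is concave, and it is positive at $\sigma=1/3$ and $\sigma=2$. So it remains to prove the second inequality for $\sigma\leq1/3$. Write $\tau=ie^\lambda/\sqrt2$ with $\lambda\geq0$, and let $\lambda_0=\log\sqrt2$. Then
\[
72W=\psi(\lambda+\lambda_0)+\psi(\lambda-\lambda_0)-2\psi(\lambda_0),\qquad
24\sigma=\psi(\lambda+\lambda_0)-\psi(\lambda-\lambda_0).
\]
Both vanish at $\lambda=0$, and $\sigma$ increases with $\lambda$. We claim that $dW/d\sigma\geq\sigma$ as long as $\sigma\leq1/3$.

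If $\lambda\geq\lambda_0$, then $\psi'(\lambda-\lambda_0)\geq0$, so $dW/d\sigma\geq1/3$. If $\lambda\leq\lambda_0$, then \eqref{eq:psi} gives
\[
72\frac{dW}{d\lambda}=\psi'(\lambda_0+\lambda)-\psi'(\lambda_0-\lambda)\geq12\lambda,\qquad
24\frac{d\sigma}{d\lambda}\leq\psi'(2\lambda_0)+\psi'(\lambda_0)<9.6.
\]
Thus $\sigma\leq\frac25\lambda$ and $dW/d\sigma\geq\frac5{12}\lambda\geq\sigma$. This proves the claim. Integrating, we get $W\geq\sigma^2/2\geq\log\cosh\sigma$.
\end{proof}

\begin{proposition}\label{prop:extremal}
For every M\"obius transformation $\gamma$ over $\C$, we have $c(J_\rr\circ\gamma)\geq C_0$.
\end{proposition}

\begin{proof}
Write $\gamma(t)=z_1/z_2$, where $z_k=a_kt+b_k$ and $|a_1b_2-a_2b_1|=1$. Substituting $(z_1,z_2)$ into the homogenizations of $A$ and $B$ does not change the absolute value of the resultant. It replaces $G$ by $G(z_1/z_2)+\log|z_2|$. Using \eqref{eq:s}, we obtain
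\[
c(J_\rr\circ\gamma)-C_0=\sup_{|t|=1}F(z_1,z_2),\qquad F(z_1,z_2)=\log|z_1z_2|+W(z_1/z_2),
\]
where points with $z_1z_2=0$ may be ignored. Suppose that this supremum is negative. Then $F<0$ on the torus
\[
\mathbb T=\{t\mathbf a+t'\mathbf b:|t|=|t'|=1\},\qquad\mathbf a=(a_1,a_2),\quad\mathbf b=(b_1,b_2).
\]

\emph{Step 1: the entries are bounded.} By the first part of Lemma~\ref{lem:W}, we have $|z_1|^{11}|z_2|\leq e$ and $|z_2|^{11}|z_1|\leq e$ on $\mathbb T$. Put $\rho_k=|a_k|+|b_k|$. Choose $t,t'$ of modulus $1$ such that $ta_1$ and $t'b_1$ are nonnegative, and consider the two points
\[
z^\pm=e^{\pm i\pi/12}t\mathbf a+e^{\mp i\pi/12}t'\mathbf b\in\mathbb T.
\]
They satisfy $\rho_1\cos(\pi/12)\leq|z_1^\pm|\leq\rho_1$ and $|\det(z^+,z^-)|=1$. One of them therefore has $|z_2^\pm|\geq1/(2\rho_1)$. It follows that $\rho_1^{10}\cos^{11}(\pi/12)\leq2e$, and so $\rho_1^2<1.6$. In the same way, $\rho_2^2<1.6$.

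\emph{Step 2: the matrix is nearly diagonal.} Exchanging $\mathbf a$ and $\mathbf b$ if necessary, we may assume that $|a_1b_2|\geq|a_2b_1|$. Put $r_1=|b_1/a_1|$ and $r_2=|a_2/b_2|$, so that $r_1r_2\leq1$. We have
\[
1\leq|a_1b_2|(1+r_1r_2),\qquad|a_1b_2|(1+r_1)(1+r_2)=\rho_1\rho_2\leq1.6.
\]
Hence $r_1+r_2\leq0.6(1+r_1r_2)$. One of the $r_k$, say $r_2$, is at most $1$, and then $0\leq r_1\leq(0.6-r_2)/(1-0.6r_2)$. So $r_1,r_2\leq0.6$. For $|t|=1$, the point
\[
x=\gamma(t)=\frac{a_1}{b_2}\,t\;\frac{1+(b_1/a_1)\bar t}{1+(a_2/b_2)t}
\]
satisfies
\[
|x|\leq\frac{|a_1|^2(1+r_1r_2)(1+r_1)}{1-r_2}\leq\frac{\rho_1^2}{1-r_2}\leq4.
\]
Symmetrically, $|x|\geq1/4$. Thus $\sigma\leq\log4<2$.

\emph{Step 3: a test point.} By Hadamard's inequality, $|\mathbf a|^2+|\mathbf b|^2\geq2$. Since
\[
|z_1|^2+|z_2|^2=|\mathbf a|^2+|\mathbf b|^2+2\re\bigl(t(a_1\bar b_1+a_2\bar b_2)\bigr),
\]
we have $|z_1|^2+|z_2|^2\geq2$ for all $t$ in some closed half of the unit circle. Along this half-circle, the argument of $x$ changes by at least $\pi-4\arcsin0.6>\pi/12$. So $x^{24}$ is a negative real number at one of its points. At that point, the second part of Lemma~\ref{lem:W} gives
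\[
F(z_1,z_2)\geq\log|z_1z_2|+\log\cosh\sigma=\log\frac{|z_1|^2+|z_2|^2}2\geq0.
\]
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:min}}
The first assertion follows from Corollary~\ref{cor:lower} and the bound $d\leq72$. The formulas for $h(\Phi_\ell^\rr)$ and $h(\Phi_\ell^\f)$ follow from \eqref{eq:decomp}, Proposition~\ref{prop:arch}, and Lemmas~\ref{lem:weberfinite} and~\ref{lem:weberarch}. Here we use that $J_\rr$ and $J_\f$ have rational coefficients, so all archimedean places give the same constant. This yields the upper bound on $h_{\min}(\ell)$.

For the lower bound, we may assume that $\ell$ exceeds an absolute constant. Let $\Phi$ be a nondegenerate modular polynomial of level $\ell$ for some $J$. If $d<72$, then Corollary~\ref{cor:lower} already gives $h(\Phi)\geq\frac1{12}\ell\log\ell+C_0\ell$.

Suppose that $d=72$. By Theorems~\ref{thm:rigid} and~\ref{thm:CP}, at each archimedean place $v$ the function $J$ has the form $J_\rr\circ\gamma$. So $c_v\geq C_0$ by Proposition~\ref{prop:extremal}. Since the implied constant in Proposition~\ref{prop:arch} is absolute,
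\[
\delta_v(\Phi)\geq\bigl(\ell-O(\ell^{1/2+\theta})\bigr)c_v-O(\ell^{1/2+\theta}\log\ell)\geq C_0\,\ell-O(\ell^{1/2+\theta}\log\ell).
\]
The defects at finite places are nonnegative, and \eqref{eq:decomp} concludes the proof.\qed

\section{Examples}\label{sec:examples}

We finish by showing that the shape of Theorem~\ref{thm:height} cannot be simplified, even on $X(1)$. For $\lambda\in\overline\Q^\times$, the invariant $j/\lambda$ has $J=\lambda x$, and its modular polynomial is
\[
\Phi_{\ell,\lambda}(x,y)=\lambda^{-(\ell+1)}\Phi_\ell(\lambda x,\lambda y).
\]
It is monic, and $\beta=1$. At a finite place with $|\lambda|_v<1$, formula \eqref{eq:deltafinite} reads
\begin{equation}\label{eq:scaled}
\log|\Phi_{\ell,\lambda}|_v=\delta_v(\Phi_{\ell,\lambda})=\sum_C\log^+|j(E/C)/\lambda|,
\end{equation}
where $E$ is any elliptic curve such that $j(E)/\lambda$ is generic. The $3$-adic computation below is closely related to the divisibility properties of $\Phi_\ell$ studied by Wang \cite{Wan24} and Breuer \cite{Bre25}.

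\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item As $\ell\to\infty$, the sequence $(h(\Phi_{\ell,81})-6\ell\log\ell)/\ell$ converges along each of the classes $\ell\equiv\pm1\bmod3$, and the two limits differ by $\log3$.
\item Let $\lambda=(3+\sqrt{-2})/(3-\sqrt{-2})$, and let $\sum a(k)q^k$ be the newform of weight $2$ and level $11$. For $\ell\neq11$,
\[
h(\Phi_{\ell,\lambda})-h(\Phi_\ell)=\frac{\log11}{10}\bigl(8\ell-2-3a(\ell)\bigr).
\]
Consequently, Theorem~\ref{thm:height} with an error term $o(\sqrt\ell)$ fails for at least one of the invariants $j$ and $j/\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. The only finite place with a nonzero defect is $3$, and the archimedean constant does not depend on $\ell$. Let $\ell\geq5$, and normalize the valuation by $\ord3=1$. Take a model $y^2=x^3+a_2x^2+a_4x+a_6$ of $E$ with good reduction. As $\ord j(E)=4$, the invariant $c_4=16(a_2^2-3a_4)$ has valuation $4/3$. It follows in turn that $\ord a_2>0$, that $a_4$ is a unit, and that $\ord a_2=1/2$.

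V\'elu's formulas \cite{Vel71} give an integral model of $E/C$ with the same $a_2$, and with $a_4$ replaced by $a_4-5t$, where
\[
t=\sum_{Q\in C\setminus\{0\}}(3x_Q^2+2a_2x_Q+a_4).
\]
The $x_Q$ are integral, so $\ord(t-(\ell-1)a_4)\geq1/2$. Thus $a_4-5t$ is a unit, and the new model has good reduction. Its invariant $c_4$ is $c_4(E)+240t$. Therefore $\ord j(E/C)=3$ if $\ell\equiv-1\bmod3$, and $\ord j(E/C)=4$ if $\ell\equiv1\bmod3$. By \eqref{eq:scaled}, the defect is $(\ell+1)\log3$ in the first case and $0$ in the second.

2. We have $|\lambda|_v=1$ at all places of $\Q(\sqrt{-2})$, except at the two places above $11$, each of which has weight $1/2$. At the one where $|\lambda|_v=11$, the term $-x^\ell y^\ell$ of $\Phi_\ell$ gives $|\Phi_{\ell,\lambda}|_v=11^{\ell-1}$.

At the other, choose $L$ as in \S\ref{subsec:setup} with a uniformizer $\varpi$ such that $\varpi^3=11$. Let $E$ be the curve $y^2=x^3+\varpi\xi x+1$, with $\xi$ generic. Then $j(E)/\lambda$ is generic. Each $E/C$ is defined over $L$ and has good reduction, so $|j(E/C)|$ is either $1$ or at most $|\varpi|^3=|\lambda|$. By \eqref{eq:scaled}, we get $|\Phi_{\ell,\lambda}|_v=11^N$, where $N$ counts the subgroups $C$ such that $j(E/C)$ has nonzero reduction.

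The supersingular invariants in characteristic $11$ are $0$ and $1728$, with automorphism groups of orders $6$ and $4$. By Eichler's theory \cite{Gro87}, the Brandt matrix of degree $\ell$ has row sums $\ell+1$ and trace $\ell+1+a(\ell)$, and its off-diagonal entries are $N$ and $2N/3$. Hence $N=\frac35(\ell+1-a(\ell))$, and the formula follows.

If both heights had an error term $o(\sqrt\ell)$, then $a(\ell)$ would be a periodic function times $\ell$, up to $o(\sqrt\ell)$. Hasse's bound would then give $a(\ell)=o(\sqrt\ell)$. This contradicts the Rankin--Selberg estimate, by which $a(\ell)^2/\ell$ has mean value $1$ over the primes.
\end{proof}

\end{document}
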